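# The number of coherent paths per length on random polytopes: a local limit theorem and the failure of unimodality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juhnke and Poullot proved a central limit theorem for the length of one coherent path on the convex hull of $n$ random points of $\mathbb S^{d-1}$. They conjectured that the number of coherent paths, counted by length, is unimodal with probability tending to $1$. For every $d\ge3$ we show that this sequence has a Gaussian profile, term by term and with polynomially small relative error, on all but an arbitrarily small fraction of its support. For $d\ge4$ it is unimodal on that range. Nevertheless, the conjecture fails in every dimension $d\ge3$: the probability that the whole sequence is unimodal tends to $0$.

## 1 Introduction

Let $\mathsf P\subset\mathbb R^d$ be a polytope and $\mathbf c$ a generic direction. Project $\mathsf P$ to the plane spanned by $\mathbf c$ and a generic vector $\omega$. The upper boundary of the resulting polygon lifts to a $\mathbf c$-monotone path on $\mathsf P$, the *coherent path captured by $\omega$*. These are the paths followed by the shadow vertex rule of the simplex method, and they index the vertices of the monotone path polytope [BS]. Write $N_\ell$ for the number of coherent paths with $\ell$ edges, and $N=\sum_\ell N_\ell$.

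We study $\mathsf P_n=\operatorname{conv}(Z_1,\dots,Z_n)$, where the $Z_i$ are independent and uniform on $\mathbb S^{d-1}$. Let $L_n$ be the length of the path captured by a fixed $\omega$, and put $\mu_n=\mathbb EL_n$ and $\sigma_n^2=\operatorname{Var}L_n$. The main theorem of Juhnke and Poullot [JP, Theorem C] says that $(L_n-\mu_n)/\sigma_n$ is asymptotically normal for $d\ge4$, that $\mu_n\sim c\,n^{1/(d-1)}$, and that
$$n^{\frac1{d-1}-o(1)}\le\sigma_n^2\le C(\log n)^{3-\frac1{d-1}}n^{\frac1{d-1}}.$$

The projections of $\mathsf P_n$ are beta polytopes. Their expected face numbers were found in [KTZ], and Fodor and Grünfelder [FG] have since obtained the exact order of the variances. The central limit theorem for the uniform density is due to Reitzner [Rei]. For the polar model, see Borgwardt [Bor] for expected lengths and [BDGHL] for tail bounds.

The limit theorems above concern a single projection and average over the polytope. They do not describe the sequence $(N_\ell)_\ell$ of a given polytope, in which every path has the same weight and all projections interact. The next question gathers two open problems from [JP, Section 5].

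**Question.** How many coherent paths does $\mathsf P_n$ have? Is $(N_\ell)_\ell$ unimodal with probability tending to $1$, as conjectured in [JP]?

Our first result strengthens the central limit theorem to an asymptotic formula for the individual numbers $N_\ell$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-K})$ for every $K$. Set
$$I_n(a)=\Big\{\ell\in\mathbb Z\ ;\ |\ell-\mu_n|\le a\,\sigma_n\sqrt{2\tfrac{d-2}{d-1}\log n}\Big\}.$$

**Theorem A.** *Let $d\ge3$. Then $\sigma_n^2\asymp n^{1/(d-1)}$, and the following hold for $\mathsf P_n$.*

*(a) For every $0<a<1$ there is $\delta>0$ such that w.o.p., uniformly in $\ell\in I_n(a)$,*
$$\frac{N_\ell}{N}=\frac{1+O(n^{-\delta})}{\sigma_n\sqrt{2\pi}}\exp\Big(-\frac{(\ell-\mu_n)^2}{2\sigma_n^2}\Big).$$

*(b) For every $0<a<1$, w.o.p. the sequence $(N_\ell)_{\ell\in I_n(a)}$ is unimodal if $d\ge4$, and strictly log-concave if $d\ge5$.*

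*(c) For every $a>1$, with probability tending to $1$, we have $N_\ell=0$ for all $\ell\notin I_n(a)$.*

By (c), the constant $1$ in (a) is optimal. Together, (a) and (c) locate the shortest and the longest coherent path. Our second result gives the normalization.

**Theorem B.** *Let $d\ge3$, and let $a_dn^{2/(d-1)}$ be the asymptotic expected number of vertices of the projection of $\mathsf P_n$ to $\mathbb R^3$. Then w.o.p.*
$$N=(1+o(1))\,\frac{2\,a_d^{\,d-2}}{(d-2)!}\,n^{\frac{2(d-2)}{d-1}}.$$

Our third result disproves the conjecture.

**Theorem C.** *For every $d\ge3$, the probability that the sequence $(N_\ell)_\ell$ of $\mathsf P_n$ is unimodal tends to $0$.*

Since $\mathsf P_n$ is simplicial, this also gives simplicial polytopes whose numbers of coherent paths are not unimodal. Their existence was left open in [JP, Section 4.2].

We treat the length as a random function of $\omega$. Section 3 shows that this function locally contains a sum of indicators of independent random hemispheres, as in Chentsov's construction of Lévy's Brownian motion [Che]. The local configurations we use are relatives of those behind the variance lower bounds in [Rei, JP]. Section 4 proves Theorems A and B, adapting Berman's Fourier approach to local times [Ber]. Section 5 proves Theorem C by studying the paths of almost maximal length. It uses a Gaussian comparison through soft maxima, in the manner of [Cha, CCK].

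## 2 Preliminaries

### On coherent paths, domains and walls

Let $\|\mathbf c\|=1$ and $k=d-2$. It suffices to consider $\omega$ in the $k$-sphere $\Omega=\mathbb S^{d-1}\cap\mathbf c^\perp$. We write $|\cdot|$ and $d\omega$ for its uniform probability measure. On any sphere, $B(\omega,\rho)$ is the cap with center $\omega$ and angular radius $\rho$. The *meridian* of $\omega$ consists of the points
$$u(\theta,\omega)=\cos\theta\,\mathbf c+\sin\theta\,\omega,\qquad0<\theta<\pi .$$
The *height* of $z\in\mathbb S^{d-1}$ is $\langle z,\mathbf c\rangle=\cos\theta_z$.

Let $X\subset\mathbb S^{d-1}$ be finite and in general position. The spherical Voronoi cell $\mathrm{Vor}_z$ of $z\in X$ is the trace on the sphere of the normal cone of $\operatorname{conv}X$ at $z$.

**Definition 2.1.** The *domain* $S_z\subseteq\Omega$ is the set of all $\omega$ whose meridian meets $\mathrm{Vor}_z$. The *length function* is $L=\sum_{z\in X}\mathbf 1_{S_z}-1$.

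Thus $\omega\in S_z$ exactly when $z$ projects to the upper boundary, and $L(\omega)$ is the length of the path captured by a generic $\omega$. Each domain is *convex*, meaning that it is the trace of a convex cone.

Suppose the height of $z$ lies between those of $z^-,z^+\in X$. Let $z'$ be the point of $[z^-,z^+]$ at the height of $z$. Then
$$S_z\subseteq H_v:=\{\omega\ ;\ \langle\omega,v\rangle\ge0\},\qquad v=z-z'. \tag{2.1}$$

The facets of the domains are called *walls*. The cone over $S_z$ is polar to the horizontal section of the tangent cone at $z$. So the facets of $S_z$ correspond to the triangular faces with middle vertex $z$, and their normals are given by (2.1). The components of the complement of the walls are the *cells*. They are convex, and each is the set of generic directions capturing one coherent path [BS].

Let $g_z$ be the change of $L$ when a point $z$ is added, and let $\deg z$ be the degree of $z$ in the new polytope. Only the domains of the neighbors of $z$ change. They shrink, and they do so only inside $S_z$. Hence
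$$-\deg z\le g_z\le\mathbf 1_{S_z}, \tag{2.2}$$
and $g_z$ is a signed sum of $2\deg z+1$ indicators of convex subsets of $S_z$.

A set *cuts* a cap if the cap meets both the set and its complement. Let $S$ be convex and let $B$ be a cap of radius $\rho'\ge\rho$. Then
$$\big|\{\omega\in B\ ;\ S\text{ cuts }B(\omega,\rho)\}\big|\le C\rho\,\rho'^{\,k-1}. \tag{2.3}$$
By central projection, this is the usual bound for a neighborhood of a convex surface.

### On notation

We put
$$R=n^{1/(d-1)},\qquad\lambda=\log n,\qquad r=\lambda/R,\qquad\rho_0=\lambda^2/R^2.$$
The letters $c,C$ denote positive constants, and $\Lambda$ denotes a quantity of the form $\lambda^C$. All three may change from line to line, and $n$ is always large.

A quantity is *negligible* if it is $O(R^{-K})$ for every $K$. We write $A\prec B$ if, for each $\varepsilon>0$, w.o.p. $|A|\le R^\varepsilon B$. All such estimates are uniform in their indices, so union bounds over polynomially many indices are allowed.

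### On probabilistic tools

A sequence is *$q$-dependent* if subfamilies whose index sets are at distance more than $q$ are independent. We use the following known results.

**(T1) Bernstein's inequality.** If the $\xi_j$ are $q$-dependent, with $q$ fixed, and $|\xi_j|\le A$, then w.o.p.
$$\Big|\sum(\xi_j-\mathbb E\xi_j)\Big|\le\lambda^2\Big(A+\big(\textstyle\sum\mathbb E\xi_j^2\big)^{1/2}\Big).$$
To see this, split the sum into $q+1$ sums of independent terms.

**(T2) Moderate deviations** [LZ, Theorem 2.1]. Let $\xi_1,\dots,\xi_m$ be centered, $1$-dependent and bounded by $A$. Suppose their sum has standard deviation $\sigma\ge5A$, and put $\vartheta=1+A\sqrt m/\sigma$. With $\mathcal N$ standard normal and $0\le x\le c(\sigma/A)^{1/3}\vartheta^{-2/3}$,
$$\Big|\frac{\mathbb P(\sum\xi_j>x\sigma)}{\mathbb P(\mathcal N>x)}-1\Big|\le C\vartheta^6\frac A\sigma(1+x^3).$$

**(T3) Efron–Stein inequality for moments** [BBLM, Theorem 2]. Let $T$ be a function of independent variables $X=(X_j)_j$, and let $T^{(j)}$ be obtained by resampling $X_j$. For $p\ge2$,
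$$\|T-\mathbb ET\|_p\le C_p\Big\|\Big(\sum_j\mathbb E\big[(T-T^{(j)})^2\mid X\big]\Big)^{1/2}\Big\|_p .$$

**(T4) Poincaré inequality** [LP, Theorem 18.7]. For a square integrable function $F$ of a Poisson process $X$ of intensity $n\,dz$,
$$\operatorname{Var}F(X)\le n\int\mathbb E\big(F(X\cup\{z\})-F(X)\big)^2dz.$$

**(T5) Kinematic formula** [SW, Section 6.5]. Normalize volumes so that each great subsphere of $\Omega$ has volume $1$. Rotate some spherical polytopes independently and uniformly. If their codimensions sum to $k$, their expected number of common points is twice the product of their volumes. If the sum exceeds $k$, they almost surely have no common point.

**(T6) Cameron–Martin formula** [Jan, Chapter 14]. Let $Y$ be a centered Gaussian field, let $\xi$ belong to the closed span of its values, and put $\psi(\omega)=\operatorname{Cov}(\xi,Y(\omega))$. For measurable $F\ge0$,
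$$\mathbb EF(Y+\psi)=\mathbb E\big[F(Y)e^{\xi-\operatorname{Var}\xi/2}\big].$$

## 3 The probabilistic model

Let $X$ be a Poisson process on $\mathbb S^{d-1}$ of intensity $n\,dz$, where $dz$ is the uniform probability measure. Unless stated otherwise, $L$, $N_\ell$ and $N$ now refer to $X$. The law of $L$ is invariant under the isometries of $\Omega$. Let $\mu$ and $\sigma^2$ be the mean and variance of $L(\omega)$.

Since $\mathbb P(\#X=n)\ge c/\sqrt n$, a property that holds w.o.p. for $X$ also holds w.o.p. for $\{Z_1,\dots,Z_n\}$.

### 3.1 Truncation and bands

Call $z\in X$ *tame* if $\mathrm{Vor}_z$ lies in the interior of $B(z,r)$ and $\#(X\cap B(z,2r))\le\lambda^d$. The set $X\cap B(z,2r)$ determines whether $z$ is tame and, if it is, determines $S_z$. A cap of radius comparable to $r$ contains on average about $\lambda^{d-1}\ge\lambda^2$ points. By a covering argument, w.o.p. all points are tame.

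The *truncated* model is obtained by replacing $S_z$ by $\varnothing$ whenever $z$ is not tame. It agrees with the true model w.o.p. All the counts below are bounded by a power of $n+\#X$. So truncation changes expectations negligibly, and w.o.p. it changes conditional expectations negligibly. We use the truncated model whenever we appeal to boundedness or to finite range of dependence.

Divide the range of $\theta$ into $\lfloor\pi/(5r)\rfloor$ equal intervals. This cuts the sphere into at most $R$ *bands*. The families of truncated domains of the successive bands are $1$-dependent.

The tame points of one band whose domains meet a given cap of radius $2r$ lie in a set of diameter $Cr$. Consequently:
$$\text{a cap of radius }2r\text{ in }\Omega\text{ meets at most }\Lambda\text{ truncated domains of a band, each with at most }\Lambda\text{ walls.} \tag{3.1}$$
In the truncated model, $L+1$ is therefore a sum of $1$-dependent functions $L^{(j)}$, one per band, with $0\le L^{(j)}\le\Lambda$.

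**Lemma 3.1.** *(a) A given cap of radius $\rho\le r$ is cut by a truncated domain of a given band with probability at most $\Lambda R\rho$.*

*(b) W.o.p., every cap of radius $\rho\in[R^{-2},R^{-1}]$ is cut by at most $\Lambda R^2\rho$ domains, and the oscillation of $L$ on it is at most $\Lambda R\sqrt\rho$.*

*Proof.* By invariance we may choose the center of the cap uniformly. Cover $\Omega$ by $Cr^{-k}$ caps of radius $r$. By (2.3) and (3.1), the probability in (a) is at most $\Lambda r^{-k}\rho\,r^{k-1}\le\Lambda R\rho$.

For the first claim in (b), apply (T1) to dyadic radii and to centers in a net of mesh $R^{-2}$.

For net points $\omega,\omega'$ at distance at most $4\rho$, the differences $L^{(j)}(\omega)-L^{(j)}(\omega')$ are centered and bounded by $\Lambda$. They are nonzero with probability at most $\Lambda R\rho$. So (T1) gives $|L(\omega)-L(\omega')|\le\Lambda R\sqrt\rho$. The first claim, with radius $R^{-2}$, extends this to all points. ∎

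**Lemma 3.2.** *The length function $L_n(\cdot)$ of $\mathsf P_n$ can be coupled with $L$ so that w.o.p. $\|L_n-L\|_\infty\le\Lambda$. In particular, $|\mu_n-\mu|+|\sigma_n-\sigma|\le\Lambda$.*

*Proof.* Take $X=\{Z_1,\dots,Z_{n'}\}$, with $n'$ an independent Poisson variable of mean $n$. W.o.p. $|n'-n|\le\lambda\sqrt n$. Given such an $n'$, the expected number of points of the symmetric difference within distance $4r$ of a fixed meridian is at most
$$C\lambda\sqrt n\,r^k\le\Lambda R^{(1-k)/2}\le\Lambda.$$
By (T1) and a net, w.o.p. every meridian has at most $\Lambda$ such points within distance $3r$. Only these points affect the truncated length along the meridian, and each affects at most $\Lambda$ domains. ∎

### 3.2 Free points

Fix $\omega_0\in\Omega$ and put $U_0=B(\omega_0,\frac1{50R})$. Let $\nu$ be the law of the hemisphere $H_v$ when $v$ is uniform on $\{v\in\Omega\ ;\ |\langle v,\omega_0\rangle|\le\frac1{25R}\}$.

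**Proposition 3.3.** *Using additional randomness, one can select points $z_1,\dots,z_J\in X$, called free, hemispheres $H_1,\dots,H_J$, and a $\sigma$-field $\mathcal G$, with the following properties.*

1. *The number $J$ and the set $X^0=X\smallsetminus\{z_1,\dots,z_J\}$ are $\mathcal G$-measurable. W.o.p. $J\ge cR$. All free points satisfy $\sin\theta_z\ge\frac12$.*
2. *Given $\mathcal G$, the $H_i$ are independent with law $\nu$.*
3. *On $U_0$, the domain of $z_i$ coincides with $H_i$, and each point of $X^0$ has the same domain in $X$ as in $X^0$.*

*Proof.* **Sites.** Choose about $R/20$ points $u=u(\theta,\omega_0)$, with $\theta\in[\frac\pi4,\frac{3\pi}4]$, spaced $30/R$ apart. Let $\dot u=\partial_\theta u$ and $E=\{\mathbf c,\omega_0\}^\perp$. Near $u$ we use the coordinates
$$(s,y)\in\mathbb R\times E\ \longmapsto\ \sqrt{1-(s^2+\|y\|^2)/R^2}\;u+(s\dot u+y)/R.$$
The *site* at $u$ is the cap $s^2+\|y\|^2\le100$.

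Fix a small constant $\varepsilon_0$. A site is *vacant* if it contains exactly two points $z^-,z^+$ of $X$, with coordinates within $\varepsilon_0$ of $(-1,0)$ and $(1,0)$. It is *occupied* if it contains two such points and exactly one more point $z$, whose coordinates satisfy $|s|\le\varepsilon_0$ and $0.9\le\|y\|\le1.1$. The sites are independent, and both states have probability at least $c$.

**The domains.** Consider an occupied site. Heights are equal to $\cos\theta-s\sin\theta/R+O(R^{-2})$, so the height of $z$ lies between those of $z^\pm$. Let $v$ be as in (2.1).

For $\omega\in U_0$, the point of $X$ nearest to $u(\theta\pm1/R,\omega)$ is $z^\pm$. Between these two positions, the nearest point of $X\smallsetminus\{z\}$ is $z^-$ or $z^+$. The height of the nearest point is monotone along the meridian, so $z$ is never nearest outside this stretch.

Hence deleting $z$ changes no other domain on $U_0$, and it makes $[z^-,z^+]$ project to an upper edge. It follows that $S_z\cap U_0=H_v\cap U_0$. This holds whatever the configuration outside the site.

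**The law of $H_v$.** Let $v_E$ be the component of $v$ in $E$. The hemisphere $H_v$ is parametrized by
$$(e,h)=\big(v_E/\|v_E\|,\ R\langle v,\omega_0\rangle/\|v_E\|\big).$$
Since $v\perp\mathbf c$, we have $\langle v,\omega_0\rangle=\langle v,u\rangle/\sin\theta$. Thus $(e,h)$ is a smooth function of the coordinates of the three points, of $\theta$ and of $1/R$, also at $1/R=0$. When $1/R=0$, $z^\pm=(\pm1,0)$ and $s=0$, it equals
$$\Big(\frac y{\|y\|},\ \frac{1-\|y\|^2}{2\|y\|\sin\theta}\Big).$$
As a function of $y$, this is a diffeomorphism of the shell $0.9\le\|y\|\le1.1$ onto a set containing $\mathbb S^{k-1}\times[-0.09,0.09]$.

For small $\varepsilon_0$ and large $R$, the actual map is a small $C^1$ perturbation of this one. It covers $\mathbb S^{k-1}\times[-0.05,0.05]$ and has bounded Jacobian. So the conditional law $\nu_{z^\pm}$ of $H_v$ given $z^\pm$ satisfies $\nu_{z^\pm}\ge c_1\nu$ for a constant $c_1>0$.

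**Selection.** Declare $z$ and its site *free* with probability $c_1\frac{d\nu}{d\nu_{z^\pm}}(H_v)$. Given that the site is occupied and given $z^\pm$, it is then free with probability $c_1$, and in that case $H_v$ has law $\nu$.

Let $\mathcal G$ be generated by $X^0$ and the set of free sites. Items 1 and 2 follow from the independence of the sites. Item 3 follows by deleting the free points one at a time. ∎

**Corollary 3.4.** *W.o.p. every cell has diameter less than $\rho_0$.*

*Proof.* A larger cell contains two points at distance $\rho_0/2$. They lie in caps of radius $\rho_0/100$ around two points $\omega_0,\omega_1$ of a fixed net of polynomial size. A hemisphere of law $\nu$ contains the first cap and misses the second with probability at least $cR\rho_0$. The probability that none of $H_1,\dots,H_J$ does so is at most $\mathbb Ee^{-cR\rho_0J}$, which is negligible. ∎

### 3.3 Variance and tails

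**Proposition 3.5.** *We have $\sigma^2\asymp R$. If $\omega,\omega'$ are at distance $\rho$, then $\mathbb E(L(\omega)-L(\omega'))^2\le CR^2\rho$.*

*Proof.* Proposition 3.3 gives $\operatorname{Var}(L(\omega_0)\mid\mathcal G)=J/4$, so $\sigma^2\ge cR$.

Add a point $z$ to $X$, and let $r_z$ be the largest distance from $z$ to a point of $\mathrm{Vor}_z$. If $r_z\ge s/R$, then one of boundedly many fixed caps of radius $s/(3R)$ is empty. This has probability at most $Ce^{-cs^{d-1}}$. All neighbors of $z$ lie in $B(z,2r_z)$. Therefore
$$Rr_z\text{ and }\deg z\text{ have bounded moments of every order.} \tag{3.2}$$
The same argument applies to the point $z$ of an occupied site, conditionally on the contents of the site.

The domain $S_z$ lies in a cap of radius $D_z=Cr_z/\sin\theta_z$. Apply (T4). By invariance we may average over a uniform rotation of the pair $(\omega,\omega')$. Then $\omega\in S_z$ with probability at most $CD_z^k$.

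A convex subset of $S_z$ contains exactly one of $\omega,\omega'$ with probability at most $C\rho D_z^{k-1}$. For $\rho\le D_z$ this follows from (2.3), and otherwise from the previous bound.

Since $dz$ has density proportional to $\sin^k\theta$ in $\theta$, the description of $g_z$ and (3.2) give
$$\sigma^2\le CnR^{-k}=CR,\qquad\mathbb E(L(\omega)-L(\omega'))^2\le Cn\rho R^{-(k-1)}=CR^2\rho.\qquad∎$$

Applying (T2) to the bands, we obtain, for $0\le x\le C\sqrt\lambda$,
$$\mathbb P\big(\pm(L(\omega)-\mu)>x\sigma\big)=\big(1+O(\Lambda R^{-1/2})\big)\,\mathbb P(\mathcal N>x). \tag{3.3}$$
With Lemma 3.2, this already gives $\sigma_n^2\asymp R$ and the central limit theorem of [JP], now for all $d\ge3$.

## 4 Positive results

### 4.1 Counting paths and measuring directions

We first show that the cells are evenly spread over $\Omega$. Let $\mathsf C(\omega)$ be the set of points of $B(\omega,\rho_0)$ that lie in the same domains as $\omega$. Define the measure
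$$\eta(d\omega)=d\omega/|\mathsf C(\omega)|.$$
The restriction of $\eta$ to $B(\omega,\rho_0)$ depends only on the traces on $B(\omega,2\rho_0)$ of the domains that cut this larger cap.

By Corollary 3.4, w.o.p. $\eta$ gives mass $1$ to every cell, so that $N_\ell=\eta(L=\ell)$. By Lemma 3.1 and (3.1), w.o.p. every cap of radius $\rho_0$ meets at most $\Lambda$ walls. It then meets at most $\Lambda_0$ cells, where $\Lambda_0$ is a fixed power of $\lambda$.

For $f:\mathbb R\to[0,\infty)$, let $f^+(y)$ and $f^-(y)$ be the supremum and the infimum of $f$ on $[y-R^{1/3},y+R^{1/3}]$.

**Proposition 4.1.** *There is a deterministic $\bar N=R^{2k+o(1)}$ such that w.o.p., for all $f\ge0$,*
$$(1-R^{-1/5})\,\bar N\int f^-(L)\,d\omega\ \le\ \sum_\ell N_\ell f(\ell)\ \le\ (1+R^{-1/5})\,\bar N\int f^+(L)\,d\omega.$$

*Proof.* In the truncated model, put
$$\eta_*(\omega)=\min\{\eta(B(\omega,\rho_0)),\Lambda_0\},\qquad\bar N=\mathbb E\eta_*(\omega)/|B(\omega,\rho_0)|.$$
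W.o.p. the cap contains a whole cell, so $\frac12\le\mathbb E\eta_*\le\Lambda_0$. This gives the order of $\bar N$.

Let $\rho=R^{-3/2}$. Partition $\Omega$ into sets $Q$ of measure at least $c\rho^k$, each contained in a cap of radius $\rho$. Let $T$ be the average of $\eta_*$ over one such $Q$.

Resampling $X$ in band $j$ changes only domains of the bands $j-1,j,j+1$. Let $E_j$ and $E_j'$ be the events that a domain of these bands cuts the concentric cap of radius $2\rho$, before and after resampling. The value $\eta_*(\omega)$ changes only if such a domain cuts $B(\omega,2\rho_0)$. By (2.3) and (3.1),
$$|T-T^{(j)}|\le\Lambda\frac{\rho_0}{\rho}(\mathbf 1_{E_j}+\mathbf 1_{E_j'})\le\Lambda R^{-1/2}(\mathbf 1_{E_j}+\mathbf 1_{E_j'}).$$

The variables $\mathbf 1_{E_j}+\mathbb P(E_j'\mid X)$ are $4$-dependent. By Lemma 3.1(a), their means are at most $\Lambda R^{-1/2}$. By (T1), their sum is w.o.p. at most $\Lambda R^{1/2}$. Now (T3) gives $\|T-\mathbb E\eta_*\|_p\le C_p\Lambda R^{-1/4}$ for every $p$. Hence w.o.p. $|T/\mathbb E\eta_*-1|\le R^{-1/5}$ for all $Q$.

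Finally, w.o.p.
$$\sum_\ell N_\ell f(\ell)=\sum_Q\int_Q\frac{1}{|B(\omega,\rho_0)|}\int_{B(\omega,\rho_0)}f(L)\,d\eta\;d\omega.$$
On the $\rho_0$-neighborhood of $Q$, the oscillation of $L$ is at most $\Lambda R^{1/4}$. There, $f(L)$ lies between $\sup_Qf^-(L)$ and $\inf_Qf^+(L)$, and the claim follows. ∎

### 4.2 Local limit theorem

Fix $0<\varepsilon<1$, and put
$$\gamma=\varepsilon/(80k),\qquad w=R^{1/2-\gamma}.$$
Let $\varphi$ be the normal density with mean $\mu$ and variance $\sigma^2$. To a length $\ell$ we associate
$$x=(\ell-\mu)/\sigma,\qquad\alpha=x^2/(2\log R),$$
so that $\varphi(\ell)\asymp R^{-1/2-\alpha}$. Let $\nabla$ be the forward difference in $\ell$. To obtain unimodality, we prove the local limit theorem together with its first two differences.

**Proposition 4.2.** *Let $j\in\{0,1,2\}$ and $e_j=\max(0,j+1-k)$. W.o.p., for all integers $\ell$ with $\alpha\le k-e_j-\varepsilon$,*
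$$\big|\nabla^jN_\ell/\bar N-\nabla^j\varphi(\ell)\big|\le R^{-\gamma}\sigma^{-j}\varphi(\ell).$$

#### Inside a patch

Take a maximal $\frac1{100R}$-separated set of points $\omega_U$ in $\Omega$. Its Voronoi regions $U$ are the *patches*, and there are at most $CR^k$ of them. In the same way, divide each patch into at most $R^k$ *boxes* $Q\subseteq B(\omega_Q,\rho_0)$, with $\rho_0$-separated centers $\omega_Q\in U$. Define
$$\widehat N_U(t)=\sum_{Q\subseteq U}e^{itL(\omega_Q)}\zeta_Q,\qquad\zeta_Q=\mathbf 1_{\eta(Q)\le\Lambda_0}\int_Qe^{it(L-L(\omega_Q))}\,d\eta .$$
Then $|\zeta_Q|\le\Lambda_0$, and $\zeta_Q$ depends only on the traces of the domains cutting $B(\omega_Q,2\rho_0)$.

**Lemma 4.3.** *Let $1/w\le|t|\le\pi$, and let $\mathcal G$ be given by Proposition 3.3 with $\omega_0=\omega_U$. Then $\mathbb E[\widehat N_U(t)\mid\mathcal G]$ has negligible $L^1$ norm. Moreover, for each integer $p\ge1$,*
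$$\|\widehat N_U(t)\|_{2p}\le C_p\Lambda R^{k/2}|t|^{-k}.$$

*Proof.* Let $D=\lambda^3/(tR)^2$. Then $\rho_0=o(D)$ and $D=o(1/R)$. Expand $|\widehat N_U(t)|^{2p}$ as a sum over $2p$-tuples of boxes, with centers $\omega_1,\dots,\omega_{2p}$.

Suppose that one center, say $\omega_1$, is at distance at least $D$ from all the others. For small $c_p$, at least half of the unit vectors $e\perp\omega_1$ in $\mathbf c^\perp$ satisfy $|\langle e,\omega_a\rangle|\ge4c_pD$ for all $a\ne1$. Keep those $e$ that realize the most frequent pattern of signs of these products.

Let $\mathcal H^+$ and $\mathcal H^-$ consist of the hemispheres $H_v$ with
$$v=\pm\sin s\;\omega_1+\cos s\;e,\qquad c_pD\le s\le2c_pD,$$
and $e$ as above. Then $\nu(\mathcal H^+)=\nu(\mathcal H^-)\ge c_p'RD$. None of these hemispheres cuts a cap $B(\omega_a,2\rho_0)$. They all contain the same points $\omega_a$ with $a\neq1$. Those in $\mathcal H^+$ contain $\omega_1$, and those in $\mathcal H^-$ do not.

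Condition on $\mathcal G$, on the set $I=\{i\ ;\ H_i\in\mathcal H^+\cup\mathcal H^-\}$, and on the $H_i$ with $i\notin I$. All factors of the term are then fixed except $e^{\pm itL(\omega_1)}$. Moreover, $L(\omega_1)$ is a constant plus a binomial variable with parameters $\#I$ and $\frac12$. So the expectation of the term given $\mathcal G$ has modulus at most
$$\Lambda_0^{2p}\,\mathbb E\big[|\cos(t/2)|^{\#I}\mid\mathcal G\big]\le\Lambda_0^{2p}\exp(-c_p''t^2RDJ).$$
This is negligible when $J\ge cR$. The same argument applied to a single box proves the first claim.

In each remaining tuple, joining centers at distance less than $D$ leaves at most $p$ clusters. A center has at most $C(D/\rho_0)^k\le\Lambda|t|^{-2k}\le R^k$ centers within distance $D$. So there are at most $C_p(\Lambda R^k|t|^{-2k})^p$ such tuples, and each contributes at most $\Lambda_0^{2p}$. ∎

#### Summing over the patches

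By Lemma 3.1, a patch is covered by $\Lambda$ caps on which, w.o.p., $L$ oscillates by at most $\sqrt R$. So (3.3) gives, for bounded $\alpha$ and any constant $C$,
$$\mathbb P\Big(\sup_U|L-\mu|\ge|\ell-\mu|-C\sqrt R\Big)\le R^{-\alpha+o(1)}. \tag{4.1}$$

Distant patches are still dependent, because all meridians approach $\pm\mathbf c$. Let $\mathcal P$ be the $\sigma$-field generated by the points of $X$ in the *polar zone* $\sin\theta\le R^{-20\gamma}$.

Define $L'$ by replacing $L^{(j)}$ by its mean for the $O(R^{1-20\gamma})$ bands within distance $2r$ of this zone. Then $L'$ is independent of $\mathcal P$. By (T1) on a net and Lemma 3.1(b), w.o.p.
$$\|L-L'\|_\infty\le\Lambda R^{1/2-10\gamma}. \tag{4.2}$$

Let $E_U$ be the event that $|L-\ell|\le\sqrt R$ somewhere on $U$. Passing from $L$ to $L'$ and back, (4.1) and (4.2) give
$$\mathbb P(E_U\mid\mathcal P)\prec R^{-\alpha}. \tag{4.3}$$

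**Lemma 4.4.** *Let $\alpha\le k$. For each patch, let $W_U$ be a real, polynomially bounded variable determined by the truncated domains meeting $B(\omega_U,1/R)$. Suppose that $W_U\prec A$, where $A$ is a power of $R$, and that $W_U$ is negligible outside $E_U$. Then*
$$\sum_U\big(W_U-\mathbb E[W_U\mid\mathcal P]\big)\prec A\,R^{(k-\alpha)/2+\varepsilon/4}.$$

*Proof.* For any fixed $\varepsilon'>0$, we may replace $W_U$ by $W_U\mathbf 1_{E_U}\mathbf 1_{|W_U|\le R^{\varepsilon'}A}$. This variable depends only on the points within distance $4r$ of the meridian of $\omega_U$.

Outside the polar zone, two such tubes are disjoint once their centers are $CrR^{20\gamma}$ apart. So the patches split into at most $\Lambda R^{20k\gamma}=\Lambda R^{\varepsilon/4}$ classes, in each of which the variables are independent given $\mathcal P$. Apply (T1) conditionally in each class, and bound the second moments using (4.3). ∎

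*Proof of Proposition 4.2.* Fix a smooth even function $\widehat\chi:\mathbb R\to[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $\chi_w(y)=\frac1{2\pi}\int\widehat\chi(wt)e^{ity}dt$. Fourier inversion gives, w.o.p.,
$$N_\ell=\sum_{\ell'}N_{\ell'}\chi_w(\ell'-\ell)+\sum_U\mathcal R_U(\ell),$$
where
$$\mathcal R_U(\ell)=\frac1{2\pi}\int_{-\pi}^{\pi}(1-\widehat\chi(wt))\,\widehat N_U(t)\,e^{-it\ell}\,dt.$$
We measure errors in units of $\Delta=R^{-(j+1)/2-\alpha}\asymp\sigma^{-j}\varphi(\ell)$.

**High frequencies.** By Lemma 4.3 and Minkowski's inequality,
$$\nabla^j\mathcal R_U(\ell)\prec R^{k/2}\int_{1/w}^\pi t^{j-k}dt\prec R^{k-(j+1)/2+e_j/2}.$$
Its expectation given $\mathcal P$ is w.o.p. negligible, because $\mathcal P\subseteq\mathcal G$.

The variable $\mathcal R_U(\ell)$ is the $\eta$-integral of $\mathbf 1_{L=\ell}-\chi_w(L-\ell)$ over some boxes of $U$. So $\nabla^j\mathcal R_U(\ell)$ is negligible outside $E_U$. Lemma 4.4 yields
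$$\frac1{\bar N}\sum_U\nabla^j\mathcal R_U(\ell)\prec\Delta\,R^{-(k-e_j-\alpha)/2+\varepsilon/4}\le\Delta R^{-\varepsilon/4}.$$

**Low frequencies.** Let $f(y)=\nabla^j\chi_w(y-\ell)$. We have
$$\|f\|_\infty+\|f'\|_1\le Cw^{-j-1},\qquad\|f'\|_\infty\le Cw^{-j-2}.$$
On $\{|y-\ell|\ge\sqrt R/2\}$, both $f$ and $f'$ are negligible, uniformly and in $L^1$. We pass from $\bar N^{-1}\sum_{\ell'}N_{\ell'}f(\ell')$ to $\nabla^j\varphi(\ell)$ in five steps.

1. Lemma 4.4 with $W_U=|U|\mathbf 1_{E_U}$, together with (4.3), shows that the set $\{|L-\ell|\le\sqrt R\}$ has measure $\prec R^{-\alpha}$. Apply Proposition 4.1 to the positive and negative parts of $f$. This replaces the normalized sum by $\int f(L)\,d\omega$, with error $\prec\Delta(R^{3\gamma-1/5}+R^{4\gamma-1/6})$.

2. Lemma 4.4 with $W_U=\int_Uf(L)\,d\omega$ replaces this integral by $\int\mathbb E[f(L(\omega))\mid\mathcal P]\,d\omega$, with error $\prec\Delta R^{3\gamma-\varepsilon/4}$.

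3. On the event (4.2), up to a negligible term,
$$|f(L)-f(L')|\le\Lambda R^{1/2-10\gamma}\|f'\|_\infty\mathbf 1_{|L'-\ell|\le\sqrt R}.$$
At each $\omega$, the indicator is independent of $\mathcal P$ and has mean at most $R^{-\alpha+o(1)}$. Passing to $L'$ and back therefore replaces the last expression by $\mathbb Ef(L(\omega))$, with error $\prec\Delta R^{-6\gamma}$.

4. Integration by parts and (3.3) replace $\mathbb Ef(L(\omega))$ by $\int f\varphi$, with error $\prec\Delta R^{3\gamma-1/2}$.

5. The integral $\int f\varphi$ differs negligibly from $\nabla^j\varphi(\ell)$, since $\int_{|t|\ge1/w}e^{-\sigma^2t^2/2}dt$ is negligible.

As $\gamma\le\varepsilon/80$, every error is $\prec\Delta R^{-2\gamma}$. ∎

*Proof of Theorem A.* The order of $\sigma_n^2$ was obtained in Section 3.3. Propositions 4.1 and 4.2 hold w.o.p., so they also hold for $\mathsf P_n$.

By Lemma 3.2, every $\ell\in I_n(a)$ has $\alpha\le a^2k+o(1)$. On this range, replacing $(\mu,\sigma)$ by $(\mu_n,\sigma_n)$ multiplies $\varphi(\ell)$ by $1+O(\Lambda R^{-1/2})$. For $a<1$, choose $\varepsilon<1-a^2$.

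(a) We have $e_0=0$, and Proposition 4.1 with $f=1$ gives $N=(1+O(R^{-1/5}))\bar N$. So (a) is the case $j=0$ of Proposition 4.2.

(b) For $k\ge2$ we have $e_1=0$. Hence, throughout $I_n(a)$,
$$\nabla N_\ell=-\big(x+O(R^{-\gamma})\big)\bar N\varphi(\ell)/\sigma .$$
So the sequence increases for $x\le-1$ and decreases for $x\ge1$. Wherever the case $j=2$ applies, we also get
$$N_{\ell+1}^2-N_\ell N_{\ell+2}=(\nabla N_\ell)^2-N_\ell\nabla^2N_\ell=\big(x^2-(x^2-1)+o(1)\big)\frac{\bar N^2\varphi(\ell)^2}{\sigma^2}>0.$$
For $k=2$, this covers $\alpha\le1-\varepsilon$, and in particular $|x|\le2$, which proves unimodality. For $k\ge3$ it covers all of $I_n(a)$.

(c) Sum (4.1) over the $O(R^k)$ patches, with a fixed $\alpha\in(k,a^2k)$, and use Lemma 3.2. ∎

### 4.3 The total number of coherent paths

*Proof of Theorem B.* By Proposition 4.1, it suffices to find the asymptotics of $\mathbb EN$ for the Poisson process. We work with truncated walls, and with volumes normalized as in (T5).

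**The volume of the walls.** Let $\Gamma_j$ be the expected total volume of the walls of band $j$, and put $\Gamma=\sum_j\Gamma_j$. Fix a $3$-dimensional subspace $F$ containing $\mathbf c$. By (T5), $2\Gamma$ is the expected number of walls meeting the great circle $F\cap\Omega$. These walls correspond to the facets of the projection of $\operatorname{conv}X$ to $F$. This projection is simplicial, so if it has $f_0$ vertices, it has $2f_0-4$ facets.

For $d=3$ we have $f_0=\#X$, so $a_3=1$. For $d\ge4$, the projected points have density proportional to $(1-\|y\|^2)^\beta$, with $\beta=(d-5)/2$. By [KTZ, Theorem 1.8], the expected number of vertices of the convex hull of $n$ such points is asymptotic to a positive constant times $n^{1/(\beta+2)}=R^2$. The same holds for a Poisson number of points. Hence $\Gamma\sim a_dR^2$.

**Crossings.** A *crossing* is a set of $k$ walls with linearly independent normals, together with a common point. It is *separated* if the bands of these walls are pairwise at least $4$ apart.

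Cover $\Omega$ by caps of radius $r$ and use (3.1). For boundedly many given bands, the intersections of $i$ of their walls with independent normals then have total $(k-i)$-volume at most $\Lambda r^{-k}r^{k-i}\le\Lambda R^i$. In particular, $\Gamma_j\le\Lambda R$.

By independence and (T5), the expected number of separated crossings is
$$2\sum_{\substack{j_1<\dots<j_k\\\text{gaps}\ \ge4}}\Gamma_{j_1}\cdots\Gamma_{j_k}=\frac{2\Gamma^k}{k!}+O(\Lambda R^{2k-1}).$$

For any other crossing, the bands form at most $k-1$ clusters with internal gaps at most $3$. There are $O(R^{k-1})$ choices of such bands. Distinct clusters are independent, so by (T5) each choice gives at most $\Lambda R^k$ crossings on average. The total is $O(\Lambda R^{2k-1})$.

**From crossings to cells.** Almost surely, distinct walls have non-parallel normals. Indeed, parallel normals would force a vertex of one triangle, not belonging to the other, onto an affine $2$-plane determined by the remaining vertices.

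It follows from (T5) that a separated crossing almost surely lies in the relative interior of its $k$ walls and on no further wall. Here we use that the band of a further wall is equal or adjacent to at most one of the $k$ bands.

Split $\Omega$ into orthants. Map each orthant to a Euclidean simplex by central projection, and choose a generic linear function on it. W.o.p., only $O(\Lambda\rho_0^{1-k})=O(\Lambda R^{2k-2})$ cells and crossings come within distance $\rho_0$ of the boundary of an orthant.

Every other cell has a unique lowest vertex, which is the point of a crossing. Away from the boundaries, a separated crossing is the lowest vertex of exactly one cell. Any other crossing is a vertex of at most $\Lambda_0$ cells. Thus
$$\mathbb EN=\frac{2\Gamma^k}{k!}+O(\Lambda R^{2k-1})\sim\frac{2a_d^k}{k!}R^{2k}.\qquad∎$$

## 5 The negative result

For a bounded measurable function $W$ on $\Omega$, put
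$$V_W(t)=\big|\{W\ge\sup W-t\}\big|,\qquad F_b(W)=\log\int e^{bW}d\omega.$$
Fix $q=600\cdot4^k$. Unimodality forces $V_L$ to grow at least linearly. We transfer this property to a Gaussian field, and show that it is unlikely to hold at many scales at once.

### 5.1 From unimodality to a Gaussian field

**Lemma 5.1.** *In the coupling of Lemma 3.2, the following holds w.o.p. If the sequence $(N_\ell)_\ell$ of $\mathsf P_n$ is unimodal, then*
$$V_L(qt)\ge\tfrac q7V_L(2t)\qquad\text{for all }t\in[R^{0.4},R^{0.46}].$$

*Proof.* In this proof, $N_\ell$ refers to $\mathsf P_n$. By Theorem A(a), $N_{\lfloor\mu\rfloor}>N_{\lfloor\mu+\sigma\rfloor}$ and $M:=\max L_n\ge\mu+2\sigma$. A unimodal sequence is therefore non-increasing on $[M-qt,M]$. Comparing averages gives
$$\sum_{\ell\ge M-qt/2}N_\ell\ \ge\ \Big(\frac q6-o(1)\Big)\sum_{\ell\ge M-3t}N_\ell.$$
By Proposition 4.1 and Lemma 3.2, the left sum is at most $(1+o(1))\bar NV_L(qt)$, and the right sum is at least $(1-o(1))\bar NV_L(2t)$. ∎

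Let $Y$ be the centered Gaussian field on $\Omega$ with the covariance of $L$. By Proposition 3.5 and Dudley's entropy bound, it has a continuous version, and
$$\mathbb E\sup_{\operatorname{dist}(\omega,\omega')\le R^{-3}}|Y(\omega)-Y(\omega')|\le C\sqrt{\lambda/R}. \tag{5.1}$$

**Lemma 5.2.** *Fix $m$, and let $t_1,\dots,t_m\in[R^{0.4},R^{0.46}]$ be deterministic. Put*
$$\mathcal E=\{W\ ;\ V_W(2qt_s)\ge3\cdot4^k\,V_W(t_s)\text{ for all }s\le m\}.$$
*Then the sequence of $\mathsf P_n$ is unimodal with probability at most $\mathbb P(Y\in\mathcal E)+o(1)$.*

*Proof.* **Smoothing.** Let $\beta=R^{-0.35}$ and
$$\Psi_t(W)=\log\int\frac{d\omega}{1+\exp\big(F_\beta(W)-\beta W(\omega)-\beta t\big)}.$$
Adding a constant to $W$ does not change $\Psi_t$.

Call $W$ *regular* if $V_W(R^{1/3})\ge R^{-4k}$. By Lemma 3.1 and (5.1), both $L$ and $Y$ are regular with probability $1-o(1)$. A regular $W$ satisfies
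$$\beta\sup W-C\lambda\le F_\beta(W)\le\beta\sup W.$$
Let $t\ge R^{0.4}$. The integrand is then at least $\frac12$ where $W\ge\sup W-t$, and negligible where $W<\sup W-2t$. So $\frac12V_W(t)\le e^{\Psi_t(W)}\le2V_W(2t)$, and
$$\frac{V_W(qt)}{4V_W(2t)}\le e^{\Psi_{qt}(W)-\Psi_t(W)}\le\frac{4V_W(2qt)}{V_W(t)}.$$

Choose a smooth $\Theta:\mathbb R\to[0,1]$, equal to $0$ below $\log(q/50)$ and to $1$ above $\log(q/28)$. Put
$$\Phi=\prod_{s\le m}\Theta(\Psi_{qt_s}-\Psi_{t_s}).$$
By Lemma 5.1, the probability of unimodality is at most $\mathbb E\Phi(L)+o(1)$. Since $q/200=3\cdot4^k$, we also have $\mathbb E\Phi(Y)\le\mathbb P(Y\in\mathcal E)+o(1)$. It remains to compare the two expectations.

**Comparison.** The derivatives of $F_1$ are joint cumulants under a probability measure on $\Omega$. The function $y\mapsto\log(1+e^y)$ has bounded derivatives of orders $1,2,3$. By the chain rule, for $p\le3$ the $p$-th derivative of $\Phi$ is given by a signed measure on $\Omega^p$ of total variation at most $C_m\beta^p$.

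Take $Y$ independent of $X$, and set
$$\xi_j=L^{(j)}-\mathbb EL^{(j)},\qquad W_\tau=\sqrt\tau\sum_j\xi_j+\sqrt{1-\tau}\,Y.$$
Write $\xi_j'=\sum_{|i-j|\le1}\xi_i$ and $\xi_j''=\sum_{|i-j|\le2}\xi_i$. Then $\xi_j$ is independent of $W_\tau-\sqrt\tau\xi_j'$, and $(\xi_j,\xi_j')$ is independent of $W_\tau-\sqrt\tau\xi_j''$.

Expand $\Phi'$ around $W_\tau-\sqrt\tau\xi_j'$. The constant term has mean zero. In the linear term, move the argument of $\Phi''$ to $W_\tau-\sqrt\tau\xi_j''$, factor the expectation, and move the argument back to $W_\tau$. This gives
$$\mathbb E\,\Phi'(W_\tau)[\xi_j]=\sqrt\tau\;\mathbb E\,\Phi''(W_\tau)\big[\mathbb E(\xi_j\otimes\xi_j')\big]+O(\tau\beta^3\Lambda).$$

The kernel $\sum_j\mathbb E(\xi_j\otimes\xi_j')$ is the covariance of the truncated length function. It differs negligibly, and uniformly, from the covariance of $Y$. By Gaussian integration by parts, the second-order terms therefore cancel in $\frac d{d\tau}\mathbb E\Phi(W_\tau)$. Hence
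$$|\mathbb E\Phi(L)-\mathbb E\Phi(Y)|\le C_m\Lambda R\beta^3=o(1).\qquad∎$$

### 5.2 Plateaus

The free points provide inexpensive shifts of $Y$ with a flat top.

**Lemma 5.3.** *There is a constant $c_2>0$ with the following property. For $\omega_0\in\Omega$ and $0<\rho\le\frac1{100R}$, there is a variable $\xi$ in the closed span of $Y$ with $\operatorname{Var}\xi\le C/(R^2\rho)$, such that $\psi=\operatorname{Cov}(\xi,Y(\cdot))$ satisfies*
$$-C\le\psi\le1\ \text{ on }\Omega,\qquad\psi=1\ \text{ on }B(\omega_0,\rho),\qquad\psi\le1-c_2\ \text{ outside }B(\omega_0,4\rho).$$

*Proof.* Let $\mathcal H$ be the set of hemispheres $H_v$ with $v=\sin s\,\omega_0+\cos s\,e$, where $\rho\le s\le2\rho$ and $e\in\Omega$ is orthogonal to $\omega_0$. Then $\nu(\mathcal H)\asymp R\rho$, and every member of $\mathcal H$ contains $B(\omega_0,\rho)$.

A point $\cos s'\,\omega_0+\sin s'\,e'$ with $4\rho\le s'\le\pi$ lies outside $H_v$ whenever $\langle e,e'\rangle<-\frac12$. This happens for a fixed proportion $c_2>0$ of $\mathcal H$.

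We use the sites from the proof of Proposition 3.3. Let $A_i$ be the event that site $i$ is free with hemisphere in $\mathcal H$. Let $A_i'$ be the event that it is vacant. Put
$$h_0=\sum_i\mathbb P(A_i)\asymp R^2\rho,\qquad\Xi=\frac1{h_0}\sum_i\Big(\mathbf 1_{A_i}-\frac{\mathbb P(A_i)}{\mathbb P(A_i')}\mathbf 1_{A_i'}\Big).$$
The summands are independent and centered, and $\mathbb P(A_i')\ge c$. So $\operatorname{Var}\Xi\le C/h_0$.

Given $A_i$, deleting the free point $z_i$ leaves a configuration distributed as $X$ given $A_i'$. Therefore
$$\operatorname{Cov}(\Xi,L(\omega))=\frac1{h_0}\sum_i\mathbb P(A_i)\,\mathbb E[g_{z_i}(\omega)\mid A_i].$$
By (2.1) and (2.2), $-\deg z_i\le g_{z_i}\le\mathbf 1_{H_i}$ on all of $\Omega$. By Proposition 3.3, the upper bound is an equality on $U_0$. With the conditional form of (3.2), this covariance has the three required properties.

Finally, project $\Xi$ onto the closed span of the variables $L(\omega)-\mu$. Let $\xi$ be the image of this projection under the isometry $L(\omega)-\mu\mapsto Y(\omega)$. ∎

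We also need a cap on which $Y$ is already close to $M=\max Y$. For $b>0$, put
$$G_b(W,\omega)=e^{bW(\omega)-F_b(W)}.$$
Given $Y$, let $\omega_b$ be a random direction with density $G_b(Y,\cdot)$. Let $\mathsf A_\rho Y(\omega)$ be the average of $Y$ over $B(\omega,\rho)$.

**Lemma 5.4.** *There is a constant $C_0\ge1$ with the following property. For every fixed $m$ and large $n$, there are $b_1>\dots>b_m$ in $[R^{-0.45},R^{-0.4}]$, with $b_s/b_{s+1}\ge\lambda$, such that*
$$\mathbb E\big[M-\mathsf A_\rho Y(\omega_b)\big]\le C_0/b\qquad\text{for }b=b_s\text{ and }\rho=(bR)^{-2}.$$

*Proof.* The derivative of $bM-F_b(Y)$ in $b$ is $\mathbb E[M-Y(\omega_b)\mid Y]\ge0$. By (5.1),
$$\int_0^1b\,\mathbb E[M-Y(\omega_b)]\,\frac{db}b=\mathbb E[M-F_1(Y)]\le C\log R.$$
So $b\,\mathbb E[M-Y(\omega_b)]\le40C$ on a subset of $[R^{-0.45},R^{-0.4}]$ whose $\frac{db}b$-measure is at least $\frac1{40}\log R$. We choose the $b_s$ in this subset.

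It remains to bound $\mathbb E[(Y-\mathsf A_\rho Y)(\omega_b)]$. Let
$$\Sigma(\omega,\omega')=\operatorname{Cov}\big(Y(\omega)-\mathsf A_\rho Y(\omega),\,Y(\omega')\big).$$
The covariance operator of $Y$ and the operator $\mathsf A_\rho$ both act as scalars on each space of spherical harmonics. The scalars of the first are non-negative, and those of the second are at most $1$. Thus $\Sigma$ is a positive semidefinite kernel with constant diagonal. By Proposition 3.5,
$$|\Sigma(\omega,\omega')|\le\Sigma(\omega,\omega)\le\frac12\sup_{\omega''\in B(\omega,\rho)}\mathbb E\big(Y(\omega)-Y(\omega'')\big)^2\le CR^2\rho=Cb^{-2}.$$
Let $\omega_b'$ be a conditionally independent copy of $\omega_b$. Gaussian integration by parts gives
$$\mathbb E[(Y-\mathsf A_\rho Y)(\omega_b)]=b\,\mathbb E\big[\Sigma(\omega_b,\omega_b)-\Sigma(\omega_b,\omega_b')\big]\le C/b.\qquad∎$$

### 5.3 Proof of Theorem C

Fix $\kappa\in(0,1)$ and an integer $m$. Take the $b_s$ from Lemma 5.4, and put
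$$K=C_0/\kappa,\qquad t_s=4K/b_s.$$
For large $n$, these lie in $[R^{0.4},R^{0.46}]$. Let $\mathcal E$ be as in Lemma 5.2. Let $\mathcal A_s$ be the set of functions $W$ for which $s$ is the **largest** index satisfying
$$V_W(3qt_s)<3\cdot4^k\,V_W(t_s/2). \tag{5.2}$$
The sets $\mathcal A_1,\dots,\mathcal A_m$ are disjoint. So we can fix $s$ with $\mathbb P(Y\in\mathcal A_s)\le1/m$.

Write $b=b_s$, $t=t_s$, $\rho=(bR)^{-2}\le R^{-1.1}$ and $h=4qt/c_2$. Let $\xi_\omega$ and $\psi_\omega$ be $h$ times the objects of Lemma 5.3 with center $\omega$ and radius $\rho$. We obtain them from a single center by a measurable choice of rotations. Since $bh=16qK/c_2$, there is a constant $K_1$, depending only on $\kappa$ and $d$, such that
$$\operatorname{Var}\xi_\omega\le K_1,\qquad b\|\psi_\omega\|_\infty\le K_1. \tag{5.3}$$
Define the modified field $Y'=Y+\psi_{\omega_b}$, and let $M'=\max Y'$.

**The modification sends most of $\mathcal E$ into $\mathcal A_s$.** By Lemma 5.4 and Markov's inequality, $M-\mathsf A_\rho Y(\omega_b)\le K/b=t/4$ with probability at least $1-\kappa$. Suppose that this holds and that $Y\in\mathcal E$.

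On at least half of $B(\omega_b,\rho)$ we have $Y\ge M-t/2$, and hence $Y'\ge M+h-t/2$. Since $M'\le M+h$, we get
$$V_{Y'}(t/2)\ge\tfrac12|B(\omega_b,\rho)|.$$
Outside $B(\omega_b,4\rho)$ we have $Y'\le M+h-4qt<M'-3qt$. So
$$V_{Y'}(3qt)\le|B(\omega_b,4\rho)|\le4^k|B(\omega_b,\rho)|.$$
Thus $Y'$ satisfies (5.2) at the index $s$.

For $s'>s$, we have $\|Y'-Y\|_\infty\le K_1/b\le t_{s'}/4$ when $n$ is large. Since $Y\in\mathcal E$,
$$V_{Y'}(3qt_{s'})\ge V_Y(2qt_{s'})\ge3\cdot4^kV_Y(t_{s'})\ge3\cdot4^kV_{Y'}(t_{s'}/2).$$
So $Y'\in\mathcal A_s$, and we have shown that
$$\mathbb P(Y\in\mathcal E)\le\kappa+\mathbb P(Y'\in\mathcal A_s). \tag{5.4}$$

**The modification has bounded cost.** By (5.3), adding $\pm\psi_\omega$ to $W$ multiplies $G_b(W,\omega)$ by at most $e^{2K_1}$. We use (T6), then the Cauchy–Schwarz inequality together with $\int G_b(Y,\omega)\,d\omega=1$:
$$\begin{aligned}
\mathbb P(Y'\in\mathcal A_s)&=\int\mathbb E\big[\mathbf 1_{\mathcal A_s}(Y+\psi_\omega)\,G_b(Y,\omega)\big]\,d\omega\\
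&=\int\mathbb E\big[\mathbf 1_{\mathcal A_s}(Y)\,G_b(Y-\psi_\omega,\omega)\,e^{\xi_\omega-\operatorname{Var}\xi_\omega/2}\big]\,d\omega\\
&\le e^{2K_1}\,\mathbb P(Y\in\mathcal A_s)^{1/2}\Big(\int\mathbb E\big[G_b(Y,\omega)\,e^{2\xi_\omega-\operatorname{Var}\xi_\omega}\big]\,d\omega\Big)^{1/2}.
\end{aligned}$$
By (T6) again, the last integral equals
$$\int e^{\operatorname{Var}\xi_\omega}\,\mathbb EG_b(Y+2\psi_\omega,\omega)\,d\omega\le e^{5K_1}.$$
Hence $\mathbb P(Y'\in\mathcal A_s)\le e^{5K_1}m^{-1/2}$.

**Conclusion.** Combining this with (5.4) and Lemma 5.2 gives
$$\limsup_{n\to\infty}\ \mathbb P\big(\text{the sequence }(N_\ell)_\ell\text{ of }\mathsf P_n\text{ is unimodal}\big)\le\kappa+e^{5K_1}m^{-1/2}.$$
The constant $K_1$ does not depend on $m$. Let $m\to\infty$, and then $\kappa\to0$. ∎

## Some open problems

**Problem 1.** For $d=3$, is $(N_\ell)_\ell$ unimodal near $\mu_n$? For $d=4$, the proof above gives log-concavity on $I_n(a)$ when $a<1/\sqrt2$. Is this threshold sharp?

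**Problem 2.** At what rate does the probability in Theorem C tend to $0$?

**Problem 3.** Do Theorems A and C have analogues for all monotone paths, or for the polar model?

## Cheat sheet of scales

| Quantity, with $k=d-2$ and $R=n^{1/(d-1)}$ | Order |
|---|---|
| Mean and variance of the length | $R$ |
| Number of coherent paths | $R^{2k}$ |
| Largest deviation of a length from the mean | $\sigma\sqrt{2k\log R}$ |
| Diameter of a cell | at most $\rho_0=\lambda^2R^{-2}$ |
| Diameter of a patch | $R^{-1}$ |
| Oscillation of $L$ on a cap of radius $\rho\in[R^{-2},R^{-1}]$ | at most $\Lambda R\sqrt\rho$ |
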